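\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\DeclareMathOperator{\ASym}{ASym}
\DeclareMathOperator{\sgn}{sgn}

\title{A direct proof of the two-row formula for alternating sign matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karklinsky and Romik \cite{KR} expressed the number of alternating sign matrices with prescribed first two rows through the numbers of such matrices with prescribed first row. Their proof, like a later one by Fischer \cite{F11}, rests on Stroganov's enumeration by first and last row \cite{S}, which comes from the square ice model. We prove the formula directly from the definition of a monotone triangle, using geometric sums and column operations. A generating polynomial of the two-row numbers turns out to be a $2\times2$ determinant, so it can be recovered from its specializations at $0$ and $1$. The argument also gives the extension of the formula that Karklinsky and Romik conjectured.
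\end{abstract}

\section{Introduction}

An \textbf{alternating sign matrix (ASM)} is a square matrix in which the nonzero entries of each row and each column read $1,-1,1,\ldots,-1,1$. We identify a finite set of positive integers with the increasing sequence of its elements. For two such sets $l=(l_1,\ldots,l_m)$ and $k=(k_1,\ldots,k_{m+1})$, say that $l$ \textbf{interlaces} $k$, and write $l\prec k$, if
$$ k_1\le l_1\le k_2\le\cdots\le l_m\le k_{m+1}. $$
A \textbf{monotone triangle} with bottom row $k$ is a chain $\emptyset\prec\cdots\prec k$. Let $\alpha(k)$ count these chains, so that $\alpha(\emptyset)=1$ and otherwise $\alpha(k)=\sum_{l\prec k}\alpha(l)$. With $[n]=\{1,\ldots,n\}$, put
$$ A_n=\alpha([n]),\qquad A_{n,i}=\alpha([n]\setminus\{i\}),\qquad A_{n,i,j}=\alpha([n]\setminus\{i,j\}), $$
where $i,j\in[n]$ and $i<j$. We set $A_{n,i}=0$ for $i\notin[n]$.

Under the usual bijection between monotone triangles and ASMs, $A_n$ counts all $n\times n$ ASMs, and $A_{n,i}$ counts those whose first row has its $1$ in column $i$. Product formulas for both were conjectured by Mills, Robbins and Rumsey \cite{MRR} and proved by Zeilberger \cite{Z1,Z2}. The \textbf{doubly-refined enumeration numbers} $A_{n,i,j}$ were introduced by Fischer and Romik \cite{FR}. They count the ASMs that begin with any given admissible pair of rows whose sum has its $1$'s in columns $i$ and $j$. Our purpose is to give a short, self-contained proof of the following formula for them.

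\begin{thm}[Karklinsky and Romik \cite{KR}]\label{thm:main}
For $n\ge2$ set
$$ X_n(s,t)=\frac{A_{n-1,t}(A_{n,s+1}-A_{n,s})-A_{n-1,s}(A_{n,t+1}-A_{n,t})}{A_{n-1}}. $$
Then, whenever $1\le i<j\le n$,
\begin{equation}\label{eq:main}
A_{n,i,j}=\sum_{p=0}^{n-j}\sum_{q=0}^{p}(-1)^q\binom pq X_n(i+q,j+p).
\end{equation}
\end{thm}

The proof in \cite{KR} uses the symmetry of the square ice partition function, a consequence of the Yang--Baxter equation, to pass to the enumeration by first and last row. It then quotes Stroganov's formula \cite{S} for that enumeration, which is derived from the Izergin--Korepin determinant. Fischer \cite{F11} replaced the first step by an argument with monotone triangles, but kept the second. Stroganov's formula was rederived and generalized by Colomo and Pronko \cite{CP06} and by Behrend, Di Francesco and Zinn-Justin \cite{BDZ}, and integral formulas for any number of prescribed rows appear in \cite{CP12}. These works also start from the Izergin--Korepin determinant.

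The proof below uses neither square ice nor the enumeration by first and last row, and it assumes no enumeration result. We attach a polynomial to each level of the triangle. The polynomial of the bottom level is a determinant, and moving up one level sets a variable to $1$, which leaves a determinant of size one less. At the second level we have a $2\times2$ determinant, and its coefficients are the numbers $X_n(s,t)$.

The tools have earlier sources, although we prove everything that we use. The identity in Section~\ref{sec:one} is a polynomial form of the recursion behind Fischer's operator formula \cite{F06,F16}; see \cite{FS} for a multivariate version. The determinant in Section~\ref{sec:bottom} is a case of a lemma of Aigner, Fischer, Konvalinka, Nadeau and Tewari \cite[Lemma~3.1]{AFKNT}, and we follow their induction. Combining these tools is a known approach to $A_n$; see \cite{FRe} for a recent account. A three-term determinant relation like the one in Section~\ref{sec:end} is applied to the first and last rows in \cite{BDZ}. Our contribution is the direct route to the two-row numbers, obtained by running the recursion upwards and stopping at two variables.

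Fischer and Romik \cite[Theorem~1]{FR} extended the array $(A_{n,i,j})_{i<j}$ to a square array $(\hat A_{n,i,j})_{i,j\in[n]}$ by setting, for $i\ge j$,
\begin{equation}\label{eq:ext}
\hat A_{n,i,j}=\sum_{j\le a<b\le n}(-1)^{b-i+1}\left[\binom{a-j+1}{b-i}-\binom{a-j-1}{b-i-1}\right]A_{n,a,b}.
\end{equation}
Here and below, $\binom pq=0$ unless $0\le q\le p$. The last step of our proof also gives the following statement, which is Conjecture~2 of \cite{KR}.

\begin{thm}\label{thm:ext}
For $n\ge2$ and all $i,j\in[n]$, the right-hand side of \eqref{eq:main} equals $\hat A_{n,i,j}$.
\end{thm}

\section{Monotone triangles and their polynomials}

The \textbf{antisymmetrizer} of a function of $x_1,\ldots,x_m$ is
$$ \ASym f=\sum_{\sigma}\sgn(\sigma)\,f(x_{\sigma(1)},\ldots,x_{\sigma(m)}), $$
where $\sigma$ runs over the permutations of $[m]$. Let
$$ w(x,y)=1-x+xy,\qquad W_m=\prod_{1\le p<q\le m}w(x_p,x_q), $$
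and associate with a set $k=(k_1,\ldots,k_m)$ the polynomial
$$ \psi_k(x_1,\ldots,x_m)=\ASym\big(x_1^{k_1-1}\cdots x_m^{k_m-1}\,W_m\big). $$
Fix $n\ge2$ and write $\bar k=[n]\setminus k$. For $1\le m\le n$, the polynomial of level $m$ is
$$ P_m(x_1,\ldots,x_m)=\sum_{k\subseteq[n],\ |k|=m}\alpha(\bar k)\,\psi_k(x_1,\ldots,x_m). $$
In particular $P_n=\psi_{[n]}$, $P_1(x)=\sum_i A_{n,i}x^{i-1}$, and
\begin{equation}\label{eq:P2}
P_2(x,y)=\sum_{1\le a<b\le n}A_{n,a,b}\Big(x^{a-1}y^{b-1}w(x,y)-x^{b-1}y^{a-1}w(y,x)\Big).
\end{equation}

For $k,l\subseteq[n]$ with $|k|=|l|+1$, the relation $l\prec k$ says that $|k\cap[c]|-|l\cap[c]|\in\{0,1\}$ for every $c\in[n]$. It is therefore equivalent to $\bar k\prec\bar l$, and the recursion for $\alpha$ becomes
\begin{equation}\label{eq:alpha}
\alpha(\bar l)=\sum_{k\subseteq[n]:\ l\prec k}\alpha(\bar k)\qquad(l\subsetneq[n]).
\end{equation}

We need two evaluations. The first, of $P_{m+1}$ at $x_{m+1}=1$, connects consecutive levels. The second expresses $P_n$ as a determinant.

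\section{Evaluation of $P_{m+1}$ at $x_{m+1}=1$}\label{sec:one}

We claim that for every set $k=(k_1,\ldots,k_{m+1})$ with $m\ge1$,
\begin{equation}\label{eq:branch}
\psi_k(x_1,\ldots,x_m,1)=\prod_{p=1}^m(1-x_p)\sum_{l\prec k}\psi_l(x_1,\ldots,x_m).
\end{equation}
Put $a_p=x_p^{k_p-1}$ and $b_p=x_p^{k_{p+1}}$. On the left, group the permutations by the number $r$ of variables placed before $x_{m+1}=1$. Since $w(x,1)=1$ and $w(1,x)=x$, the left-hand side is $\ASym(T_mW_m)$, where
$$ T_m=\sum_{r=0}^m(-1)^{m-r}a_1\cdots a_r\,b_{r+1}\cdots b_m. $$
The right-hand side is $\ASym(S_mW_m)$, where
$$ S_r=\sum_{l\prec(k_1,\ldots,k_{r+1})}\ \prod_{p=1}^r(1-x_p)x_p^{l_p-1}\qquad(0\le r\le m). $$

For polynomials in $x_1,\ldots,x_r$, write $f\equiv g$ if $f-g$ is a sum of terms $w(x_{p+1},x_p)\,h$, where $p<r$ and the polynomial $h$ is symmetric in $x_p,x_{p+1}$. Such a congruence may be multiplied by any polynomial in the next variable $x_{r+1}$. It also implies $\ASym(fW_r)=\ASym(gW_r)$, because $w(x_{p+1},x_p)W_r$ is symmetric in $x_p,x_{p+1}$. So it suffices to show that $S_m\equiv T_m$.

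Summing $(1-x_r)x_r^{l_r-1}$ over $k_r\le l_r\le k_{r+1}$ gives $a_r-b_r$. Thus $S_0=1$ and $S_1=a_1-b_1$. For $r\ge2$, any $l_r$ in this range may be appended to $(l_1,\ldots,l_{r-1})\prec(k_1,\ldots,k_r)$, unless $l_{r-1}=l_r=k_r$. In the excluded terms, $(l_1,\ldots,l_{r-2})$ is an arbitrary set interlacing $(k_1,\ldots,k_{r-1})$, since $k_{r-1}<k_r$. Hence
\begin{align*}
S_r&=S_{r-1}(a_r-b_r)-S_{r-2}\,(x_{r-1}x_r)^{k_r-1}(1-x_{r-1})(1-x_r)\\
&\equiv S_{r-1}(a_r-b_r)+S_{r-2}\,b_{r-1}a_r,
\end{align*}
where we used $(1-x_{r-1})(1-x_r)=w(x_r,x_{r-1})-x_{r-1}$. Rearranging, and using induction from $S_1+S_0b_1=a_1$, we get
$$ S_r+S_{r-1}b_r\equiv(S_{r-1}+S_{r-2}b_{r-1})\,a_r\equiv a_1\cdots a_r. $$
Iterating $S_r\equiv a_1\cdots a_r-S_{r-1}b_r$ now gives $S_m\equiv T_m$, which proves \eqref{eq:branch}.

Multiply \eqref{eq:branch} by $\alpha(\bar k)$ and sum over the $(m+1)$-element sets $k\subseteq[n]$. By \eqref{eq:alpha}, the result is
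\begin{equation}\label{eq:step}
P_{m+1}(x_1,\ldots,x_m,1)=\prod_{p=1}^m(1-x_p)\cdot P_m(x_1,\ldots,x_m)\qquad(1\le m<n).
\end{equation}

\section{Evaluation of $P_n$}\label{sec:bottom}

Put $u_p=1/x_p$ and $v_p=1-x_p$. Then $x_q\,w(x_p,x_q)=x_px_q(u_p-v_q)$, so
$$ P_n=\ASym\prod_{p<q}x_q\,w(x_p,x_q)=(x_1\cdots x_n)^{n-1}\ASym\prod_{p<q}(u_p-v_q). $$
Let $g_r(x)=\sum_{e=0}^{r-1}x^{-e}(1-x)^{r-1-e}$, so that $g_r(x_p)=(u_p^r-v_p^r)/(u_p-v_p)$. We show by induction on $n$ that
\begin{equation}\label{eq:asymdet}
\ASym\prod_{1\le p<q\le n}(u_p-v_q)=\det\big(g_{n+1-q}(x_p)\big)_{p,q=1}^n.
\end{equation}
Both sides are $1$ for $n=1$. In general, $R(z)=\prod_{q=1}^n(z-v_q)$ is monic of degree $n$. By adding multiples of the other columns to the first, we can therefore replace each entry $g_n(x_p)$ by
$$ \frac{R(u_p)-R(v_p)}{u_p-v_p}=\prod_{q\ne p}(u_p-v_q). $$
Expand along this column and apply the induction hypothesis to the minors. The $p$-th term of the expansion is exactly the contribution of the permutations with $\sigma(1)=p$ to the left-hand side. This proves \eqref{eq:asymdet}, and hence
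\begin{equation}\label{eq:Pn}
P_n=\det\big(x_p^{n-1}g_{n+1-q}(x_p)\big)_{p,q=1}^n.
\end{equation}
The entries of this determinant are polynomials.

\section{Completion of the proof}\label{sec:end}

Call a polynomial in $x_1,\ldots,x_m$ an \textbf{alternant} if it equals $\det(f_q(x_p))_{p,q=1}^m$ for some $f_1,\ldots,f_m\in\mathbb Q[x]$. By \eqref{eq:Pn}, $P_n$ is an alternant. Suppose that $P_{m+1}$ is one. After column operations with constant coefficients we may assume that $f_1(1)=\cdots=f_m(1)=0$. Then \eqref{eq:step} gives
$$ P_m=f_{m+1}(1)\det\left(\frac{f_q(x_p)}{1-x_p}\right)_{p,q=1}^m, $$
which is again an alternant. We conclude that
$$ P_2(x,y)=f(x)g(y)-g(x)f(y) $$
for some polynomials $f$ and $g$. As one sees by expanding, every function of this form satisfies
\begin{equation}\label{eq:three}
P_2(0,1)\,P_2(x,y)=P_2(0,y)\,P_2(x,1)-P_2(0,x)\,P_2(y,1).
\end{equation}

The specializations in \eqref{eq:three} are easy to find. Subtracting $1$ from all entries of a monotone triangle shows that $A_{n,1}=A_{n-1}$ and $A_{n,1,t+1}=A_{n-1,t}$. So \eqref{eq:step} with $m=1$ and \eqref{eq:P2} give, respectively,
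$$ P_2(x,1)=\sum_s(A_{n,s+1}-A_{n,s})\,x^s,\qquad P_2(0,y)=\sum_t A_{n-1,t}\,y^t, $$
and in particular $P_2(0,1)=A_{n-1}>0$. Thus \eqref{eq:three} says that
\begin{equation}\label{eq:X}
P_2(x,y)=\sum_{s,t}X_n(s,t)\,x^sy^t.
\end{equation}
Here $X_n(s,t)=0$ unless $0\le s,t\le n$.

To extract $A_{n,i,j}$, we work with formal Laurent series in $y^{-1}$ whose coefficients are Laurent polynomials in $x$. Let
$$ E=\frac{xy}{w(x,y)}=\frac1{1-y^{-1}(1-x^{-1})}=\sum_{p\ge0}\sum_{q=0}^p(-1)^q\binom pq x^{-q}y^{-p}. $$
By \eqref{eq:X}, for all $i,j\in[n]$ the coefficient of $x^iy^j$ in $EP_2$ is the right-hand side of \eqref{eq:main}. On the other hand, \eqref{eq:P2} gives
\begin{equation}\label{eq:EP}
EP_2=\sum_{1\le a<b\le n}A_{n,a,b}\big(x^ay^b-x^by^aK\big),
\end{equation}
where
$$ K=(1-x^{-1}+x^{-1}y^{-1})\,E=\sum_{p\ge0}\sum_{q=0}^{p+1}(-1)^q\left[\binom{p+1}{q}-\binom{p-1}{q-1}\right]x^{-q}y^{-p}. $$
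Since $b\ge a+1$ and $q\le p+1$, every monomial $x^iy^j$ of $x^by^aK$ has $i\ge j$. For $i<j$ the coefficient of $x^iy^j$ in \eqref{eq:EP} is therefore $A_{n,i,j}$, which proves Theorem~\ref{thm:main}.

For $i\ge j$ only the terms $-x^by^aK$ contribute, with $p=a-j\ge0$ and $q=b-i$. Their total contribution is the sum \eqref{eq:ext}, which proves Theorem~\ref{thm:ext}. \qed

\end{document}
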